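\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Two convex bodies decide how many firefighters are enough}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the firefighter problem a fire spreads along the edges of a graph while a limited number of vertices is protected in every round. The exact rate of protection needed to stop it has been known only for a few planar grids, such as the square grid, where Feldheim and Hod showed that it is $3/2$.

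We identify this rate for every periodic graph in every dimension $d\ge2$, and for random media such as first-passage percolation, percolation clusters and random geometric graphs. It is the critical speed of a continuous blocking problem of the kind introduced by Bressan, and it depends on the medium only through two convex bodies. It is achieved by protecting vertices in a fixed order, and for periodic graphs it can be computed to any precision.
\end{abstract}

\section{Introduction}

Hartnell's firefighter problem~\cite{Har} is played on a locally finite graph $G=(V,E)$. To include random epidemics we give the edges passage times $w:E\to(0,\infty)$; the classical problem has $w\equiv1$. At time $0$ a finite set of vertices, the \emph{source}, catches fire. Just before each time $t=1,2,\ldots$, up to $f(t)$ unburnt vertices are protected for good. If $u$ catches fire at time $s$, the fire arrives at a neighbor $v$ at time $s+w(uv)$, and ignites it unless it is already protected or burning. The fire is \emph{controlled} if only finitely many vertices ever burn.

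Write $f^*(t)=f(1)+\cdots+f(t)$. In dimension $d$ the relevant budgets $f^*(t)$ are of order $t^{d-1}$, and the basic question is which constant is needed.

\bigskip

We study this question in the following setting. A \emph{medium} is a random pair $(G,w)$, with $G$ infinite and connected and $V\subset\R^d$, $d\ge2$, whose law is invariant and ergodic under integer translations, and such that:
\begin{enumerate}
\item[(\emph{i})] The lengths of the edges are bounded by a constant.
\item[(\emph{ii})] The number of vertices in $[0,1)^d$ has a finite second moment, and the total passage time of the edges at these vertices has a finite mean.
\item[(\emph{iii})] A shape theorem holds. That is, for some norm $\|\cdot\|$, almost surely the passage-time distance from each vertex $o$ satisfies $d_w(o,v)/\|v\|\to1$ as $v\to\infty$.
\end{enumerate}
Every connected, locally finite $\Z^d$-periodic graph with finitely many orbits and $w\equiv1$ is a (deterministic) medium; we call it a \emph{periodic graph}. Other examples are $\Z^d$ with independent exponential passage times~\cite{CD}, the infinite cluster of supercritical percolation~\cite{GM}, and the infinite component of a supercritical random geometric graph~\cite{CLHJV}.

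\subsection{Previous results}

On the square grid, Ng and Raff~\cite{NR} controlled every fire with any periodic $f$ of average above $3/2$. Feldheim and Hod~\cite{FH} extended this to all $f$ with $\liminf f^*(t)/t>3/2$, and proved that not even a single-source fire can be controlled if $f^*(t)\le(3t+1)/2$ for all $t$. They obtained the threshold $3$ for the strong grid, and remarked that their method gives $2$ for the triangular grid. Their proof follows the straight fronts of the fire and is specific to such grids.

In higher dimensions the order of magnitude is known. Some $f(t)=O(t^{d-2})$ suffices on $\Z^d$~\cite{DH,DMT}, and Amir, Baldasso and Kozma~\cite{ABK} proved the conjecture of Develin and Hartke that $o(t^{d-2})$ does not. For the planar random geometric graph, Barghi and Winkler~\cite{BW} bounded the number of firefighters between two linear functions of the density.

In Bressan's continuous problem~\cite{Bre}, a fire spreads from a disc at unit speed and is opposed by rectifiable barriers built at a given speed. The critical speed is at most $2$ and is conjectured to equal $2$. The lower bound was recently raised to $3/2$ by Schmidt~\cite{Sch} and to $1.626\ldots$ by Bressan and Talamini~\cite{BT}. Barghi and Winkler arrived at the same problem independently, and tied the sharpness of their upper bound to the same conjecture.

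\subsection{Our results}

We attach two symmetric convex sets to a medium. The first is the unit ball $K$ of $\|\cdot\|$, which describes the speed of the fire.

The second describes the price of a wall. A \emph{flow} assigns a number $\theta(e)\ge0$ to each directed edge $e=(e^-,e^+)$, so that at every vertex the inflow equals the outflow and is at most $1$. The assignment must be a measurable function of $G$ that commutes with integer translations. Its \emph{flux} is
\[
\mathbb{E}\sum_{e:\,e^+\in[0,1)^d}\theta(e)\,(e^+-e^-)\in\R^d .
\]
Let $W$ be the closure of the set of fluxes and put $\tau(\nu)=\max_{y\in W}\nu\cdot y$. A rectifiable hypersurface $\Sigma$ with unit normal $\nu$ has
\[
\cost(\Sigma)=\int_\Sigma\tau(\nu)\,d\cH,
\]
where $\cH$ is the $(d-1)$-dimensional Hausdorff measure.

A \emph{plan} consists of finitely many closed $(d-1)$-simplices $\Gamma_j\subset\R^d\setminus\{0\}$ with \emph{deadlines} $t_j>0$, subject to two conditions. Their union $\Gamma$ separates $0$ from infinity; and every polygonal path from $0$ that ends on $\Gamma_j$, and meets $\Gamma$ only at its end, has $\|\cdot\|$-length at least $t_j$. We define
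\[
\sigma=\sigma(K,W)=\inf_{\text{plans}}\ \max_{t>0}\ t^{1-d}\sum_{j:\,t_j\le t}\cost(\Gamma_j),
\]
and call the maximum the \emph{rate} of the plan. A plan may contain walls that merely delay the fire. Such walls are known to help in a related problem~\cite{KKKLS}.

Our first result is that no strategy beats the best plan.

\begin{thm}\label{thm:LB}
In every medium the following holds almost surely. If $\limsup f^*(t)/t^{d-1}<\sigma(K,W)$, then there is a finite-source fire that no strategy using $f$ firefighters can control, even one that knows $G$ and $w$ in advance.
\end{thm}

The matching upper bound needs no knowledge of the passage times, the source or $f$.

\begin{thm}\label{thm:UB}
In every medium there is a list of vertices, depending on $G$ but not on $w$, for which the following holds almost surely. If $\liminf f^*(t)/t^{d-1}>\sigma(K,W)$, then every finite-source fire is controlled by protecting, in round $t$, the first $f(t)$ vertices of the list that are neither burning nor protected.
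\end{thm}

We therefore call $\sigma(K,W)$ the \emph{threshold} of the medium. Although plans can be arbitrarily complicated, the threshold can be bounded from both sides by finite computations.

\begin{thm}\label{thm:comp}
There is an algorithm that, given $\eps>0$ and a periodic graph, computes its threshold to within $\eps$. The same holds for $\sigma(K,W)$, given any two symmetric rational polytopes with nonempty interior.
\end{thm}

For Cayley graphs the two bodies coincide.

\begin{cor}\label{cor:cayley}
Let $P$ be the convex hull of a finite symmetric generating set of $\Z^d$. The threshold of the Cayley graph is $\sigma(P,P)$, and $\sigma(P,P)/\operatorname{vol}(P)$ is invariant under invertible linear maps. If $P$ is a parallelogram, the threshold is $3/4$ of its area.
\end{cor}

For instance, a fire that moves like a knight has the same threshold as one that may use all $20$ steps of length at most $\sqrt5$.

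Let $\beta_d=\sigma(K,W)$ when $K$ and $W$ are both the Euclidean unit ball.

\begin{cor}\label{cor:round}
The number $\beta_2$ is Bressan's critical speed, and every $\beta_d$ is computable. Moreover:
\begin{enumerate}
\item[(a)] If points of $\Z^d$ at distance at most $R$ are joined, the threshold is $(\beta_d+o(1))R^d$ as $R\to\infty$.
\item[(b)] If points of a planar Poisson process of density $\lambda$ at distance at most $1$ are joined, the threshold is $(\beta_2+o(1))\lambda$ as $\lambda\to\infty$.
\end{enumerate}
\end{cor}

Thus Bressan's conjecture is equivalent to a statement about firefighters on graphs. By~\cite{BT}, the constant in (b) exceeds $1.626$.

We do not obtain a closed form for $\sigma$ in general, nor a bound on the running time in Theorem~\ref{thm:comp}. Unlike~\cite{FH}, we do not treat budgets exactly at the threshold.

\subsection{Related work}

Bressan and Wang~\cite{BWa} described continuous strategies by a single static barrier, and De Lellis and Robyr~\cite{DLR} described the arrival time of the fire as a special function of bounded variation (SBV). We use both viewpoints. Our analysis of a single scale is akin to the homogenization of free-discontinuity problems~\cite{CDSZ,Ruf}, where bulk and surface terms also separate. The function $\tau$ is a vertex version of Kesten's flow constant~\cite{Kes} and of the surface tension of lattice systems~\cite{CK}. Lemma~\ref{lem:test} is a form of the chain-rule criterion for SBV of Ambrosio and of Alberti and Mantegazza~\cite{AM}. The flattening in Lemma~\ref{lem:plan} follows Federer~\cite[4.2.19]{Fed}, and the compactness step in Lemma~\ref{lem:limit} is a compensated compactness argument in the manner of Murat and Tartar.

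A single scale is not enough here. The time needed to control a fire could be arbitrarily large compared with its initial radius, so a sequence of successful strategies need not converge to a successful one. We keep all scales, in the form of a chain in the sense of Conley~\cite{Con}, and splice the chain with an error that does not depend on its length. Each splice is a variant of De Giorgi's gluing argument from $\Gamma$-convergence.

\bigskip

Sections~\ref{sec:LB}, \ref{sec:UB} and~\ref{sec:comp} contain the proofs of the three theorems, and Section~\ref{sec:cor} derives the corollaries.

We write $B(x,r)$ for the open $\|\cdot\|$-ball, $B(r)=B(0,r)$, $\|\cdot\|_*$ for the dual norm, and $s\wedge t=\min(s,t)$. Distances refer to $\|\cdot\|$ unless stated otherwise. Constants $C$ may change from line to line.

\section{Proof of Theorem~\ref{thm:LB}}\label{sec:LB}

If $W$ has empty interior, then $\tau(\nu)=0$ for some $\nu\ne0$. Boundaries of boxes that are thin in the direction $\nu$ then show that $\sigma=0$, and there is nothing to prove. So in this section $W$ has interior points, and $\cost$ is comparable with $\cH$.

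\subsection{Definitions and simple claims}

\paragraph{Averages.}
Let $\xi$ be a function on vertices that is determined by the medium and is \emph{covariant}, meaning that it commutes with integer translations. Let $\langle\xi\rangle$ be the expectation of its sum over $[0,1)^d$. We treat functions on directed edges in the same way, placing each edge at its head, and also functions on $\R^d$, with integrals in place of sums.

If $\langle|\xi|\rangle<\infty$, the ergodic theorem says that almost surely $n^{-d}\sum_v\xi(v)\delta_{v/n}$, or $\xi(nx)\,dx$, converges vaguely to $\langle\xi\rangle\,dx$. Applied to the tails of $|\xi|$, it also shows that the functions $\xi(n\,\cdot)$ are locally uniformly integrable. We use only countably many $\xi$, none of which depends on $f$ or on a strategy, so the exceptional event is fixed once and for all. In particular, the vertex $\pi(x)$ nearest to $x$ (with ties broken lexicographically) satisfies $\pi(x)-x=o(\|x\|)$.

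\begin{claim}\label{clm:shape}
Almost surely, for every $L$, we have $d_w(u,v)=\|u-v\|+o(n)$ uniformly over $u,v\in V\cap B(Ln)$.
\end{claim}
\begin{proof}
Fix $\eps>0$. Call a vertex $z$ regular if $|d_w(z,v)-\|z-v\||\le\eps\|z-v\|+C$ for all $v$. By (\emph{iii}), regular vertices have positive density when $C$ is large. Hence each $u\in V\cap B(Ln)$ is within $o(n)$ of a regular $z$, and $d_w(u,z)=o(n)$. The error is thus at most $2\eps Ln+o(n)$.
\end{proof}

\paragraph{Tests.}
We use the standard theory of BV functions from~\cite[Chapter 3]{AFP}: compactness, rectifiability of the jump set, the chain rule and restriction to lines. We write $J_u$ for the jump set of $u$, $u^-<u^+$ for the one-sided limits on it, and $\nabla u$ for the absolutely continuous part of the derivative. A BV function is SBV if its derivative has no part besides $\nabla u$ and the jumps.

Let $u:\R^d\to[0,t]$ be measurable and equal to $t$ outside a bounded set. We call $u$ \emph{admissible} if it is locally SBV, $\|\nabla u\|_*\le1$ almost everywhere, and $\cost(J_u)<\infty$. A \emph{test} is a finite family of vectors $y_j\in W$, smooth functions $g_j:[0,t]\to[0,1]$ and compactly supported Lipschitz functions $\psi_j$ with $\sum_j|\psi_j|\le1$. Its \emph{value} at $u$ is
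\begin{equation}\label{eq:test}
\sum_j\int\Big(g_j(u)\,y_j\cdot\nabla\psi_j-\|y_j\|\,|g_j'(u)\,\psi_j|\Big)\,dx .
\end{equation}

\begin{lem}\label{lem:test}
The function $u$ is admissible if and only if the values of all tests are bounded above. In that case, for open $A$, the supremum over tests supported in $A$ is $\cost(J_u\cap A)$.
\end{lem}
\begin{proof}
Suppose $u$ is locally BV, and let $\tilde D_yu$ be its derivative in the direction $y$ with the jump part removed. By the chain rule,
\begin{equation}\label{eq:chain}
\big(|D_yg(u)|-\|y\||g'(u)|\,dx\big)^+
=|g'(u)|\big(|\tilde D_yu|-\|y\|\,dx\big)^+ +|g(u^+)-g(u^-)|\,|y\cdot\nu|\,\cH|_{J_u}.
\end{equation}
So if $u$ is admissible, a test supported in $A$ has value at most $\cost(J_u\cap A)$.

Conversely, suppose the values are bounded. The choice $g(s)=s/t$ shows that $u$ is locally BV. Let $\mu$ be the least upper bound of the measures~\eqref{eq:chain} over all $y$ and $g$. Take $\psi_j$ with disjoint supports that approximate the sign of $-D_{y_j}g_j(u)$ on disjoint compact sets. This shows that $\mu(A)$ is at most the supremum over tests supported in $A$.

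Now use $g(s)=(1+\sin ks)/2$ and $g(s)=(1+\cos ks)/2$. Adding gives $k(|\tilde D_yu|-\|y\|\,dx)^+\le4\mu$ for every $k$. Hence $|\tilde D_yu|\le\|y\|\,dx$ for all $y\in W$, so $u$ is locally SBV with $\|\nabla u\|_*\le1$. Optimizing the last term of~\eqref{eq:chain} over a countable dense set of pairs $(y,g)$ gives $\cost(J_u\cap A)\le\mu(A)$.
\end{proof}

\paragraph{Profiles.}
Let $\cX$ be the space of measurable $u:\R^d\to[0,\infty]$ with $u(x)\ge\|x\|$, with the metric $\dist(u,v)=\int|e^{-u}-e^{-v}|\,dx$. A \emph{profile} is a $u\in\cX$ all of whose truncations $u\wedge t$ are admissible. Think of $u$ as the arrival time of a fire, and of
\[
c_u(A,t)=\cost(J_{u\wedge t}\cap A)
\]
as the cost of the walls in $A$ that it has touched by time $t$. This is nondecreasing in $t$. For $a>0$ let $\cS(a)$ be the set of profiles with $c_u(\R^d,t)\le at^{d-1}$ for all $t>0$.

\begin{claim}\label{clm:compact}
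The set $\cS(a)$ is compact, and for open $A$ the function $u\mapsto c_u(A,t)$ is lower semicontinuous on it.
\end{claim}
\begin{proof}
The total variation of $u\wedge t$ is at most $C(1+a)t^d$, so $\cS(a)$ is precompact. The rest follows from Lemma~\ref{lem:test}, since the value of a test at $u\wedge t$ is continuous in $u$.
\end{proof}

\paragraph{Chains.}
The rescaling $\Phi u(x)=u(2x)/2$ maps $\cS(a)$ onto itself. It fixes the free fire $\|\cdot\|$ and the extinguished fire $\infty$. By H\"older's inequality and the bound $e^{-u}\le e^{-\|x\|}$,
\begin{equation}\label{eq:holder}
\dist(\Phi u,\Phi v)\le C\dist(u,v)^{1/4}\qquad(u,v\in\cX).
\end{equation}
A \emph{$\delta$-chain} is a sequence $\|\cdot\|=u_0,u_1,\ldots,u_m=\infty$ with $\dist(\Phi u_i,u_{i+1})<\delta$ for all $i$.

\subsection{Profiles and plans}

A profile is \emph{successful} if it equals $\|x\|$ near $0$ and $\infty$ outside a bounded set. A plan is \emph{rational} if its vertices and deadlines are.

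\begin{lem}\label{lem:plan}
If there is a plan of rate at most $a$, then $\cS(a)$ contains a successful profile. If $\cS(a)$ contains a successful profile, then for every $a'>a$ there is a rational plan of rate at most $a'$.
\end{lem}
\begin{proof}
Given a plan, let $u(x)$ be the infimum of the lengths of polygonal paths from $0$ to $x$ that avoid $\Gamma$. Then $u\wedge t$ is locally $1$-Lipschitz off $\Gamma$, so it is admissible with jump set in $\Gamma$~\cite[Proposition 4.4]{AFP}. Near almost every point of $\Gamma_j$ the set $\Gamma$ is flat, and a jump of $u\wedge t$ at such a point forces $t_j\le t$. This proves the first assertion.

For the second, let $u\in\cS(a)$ be successful. We choose a small rational $\eps$, then $\eta$, then $\ell$, each small in terms of everything before it.

Take a cube $Q$ outside which $u=\infty$, and $M$ so large that $Q\subset B(M)$ and $\cost(\partial Q)\le\eps M^{d-1}$. Replace $u$ by $u\wedge M$ in $Q$ and by $2M$ outside. Now $J=J_u$ is bounded, and
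\begin{equation}\label{eq:budget}
\cost\{x\in J:u^-(x)<t\}\le(a+C\eps)t^{d-1}\qquad(t>0).
\end{equation}
Fix $r_0>0$ with $u=\|x\|$ on $B(3r_0)$.

\emph{Flattening most of the wall.} For almost every $x\in J$ there is a $C^1$ hypersurface that differs from $J$ in $B(x,r)$ by a set of measure $o(r^{d-1})$. In this ball it is the graph of a function $\gamma$ over a rational hyperplane with normal $\nu$, with $\gamma=o(r)$ and $\nabla\gamma=o(1)$. Extend $\gamma$ to be constant along $\nu$, and fix a cutoff $\zeta$ supported in $B(1)$ and equal to $1$ on most of it. The map
\[
z\mapsto z-\zeta\big((z-x)/r\big)\gamma(z)\nu
\]
is a diffeomorphism with derivative $I+o(1)$, and it flattens most of $J\cap B(x,r)$. By Vitali's theorem we can apply such maps in finitely many disjoint balls that miss $B(2r_0)$ and cover most of $J$. After transporting $u$ by them, \eqref{eq:budget} still holds, $\|\nabla u\|_*\le1+\eps$, and $J$ differs from a finite disjoint union of flat pieces by a set of arbitrarily small measure.

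Approximate $u^-$ on these pieces by a step function. We obtain pairwise disjoint rational simplices $F_j$ outside $B(2r_0)$, with union $F$, and rationals $t_j\ge r_0$, such that $\cH(J\setminus F)<\eta$ and
\begin{equation}\label{eq:trace}
x\in J\quad\text{and}\quad t_j<u^-(x)<(1+\eps)t_j\qquad\text{for }x\in F_j,
\end{equation}
with exceptions of total measure less than $\eta$.

\emph{Boxing the rest.} Take a uniformly random translate of the lattice $c\eps\ell\,\Z^d$, with $c$ so small that every open half of a ball of radius $\eps\ell$ contains a lattice point. Call a lattice point $z$ \emph{bad} if one of the following holds:
\begin{enumerate}
\item For some lattice point $z'\in B(z,4\ell)$, the segment $[z,z']$ misses $F$ and yet $|u(z)-u(z')|>(1+\eps)\|z-z'\|$.
\item The ball $B(z,4\ell)$ meets the relative boundary of some $F_j$.
\item The ball $B(z,4\ell)$ meets some $F_j$ with $u(z)<t_j$.
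\end{enumerate}
In the first case, restriction to lines shows that almost surely $[z,z']$ meets $J\setminus F$. For fixed $z'-z$ this confines $z$ to a set of volume at most $C\eta\ell$. The second case confines $z$ to a set of volume $O(\ell^2)$. By~\eqref{eq:trace} and the convergence of $u$ to its one-sided limits, the third confines $z$ to a set of volume at most $C\eta\ell+o(\ell)$. So some translate has at most $C(\eps)\eta\ell^{1-d}$ bad points, where $C(\eps)$ does not depend on $\eta$.

For each bad $z$, enclose $B(z,4\ell)$ in a rational cube of side $O(\ell)$. These cubes miss $B(r_0)$, and their boundaries have total cost at most $\eps r_0^{d-1}$. Our plan consists of these boundaries, with deadline $r_0$, and the $F_j$, with deadlines $(1-5\eps)t_j$. By~\eqref{eq:budget} and~\eqref{eq:trace}, its rate is at most $a+C\eps$.

\emph{Checking the plan.} Consider a polygonal path of length $s$ from $0$ that avoids $F$ and the cubes. Mark points $0=x_0,\ldots,x_m$ that cut it into pieces of length $\ell$, the last possibly shorter. No bad point is near the path, so $F\cap B(x_i,3\ell)$ is empty or is a full hyperplane section. Choose a lattice point $z_i\in B(x_i,\eps\ell)$ in the same component of $B(x_i,3\ell)\setminus F$ as $x_i$. This component is convex and also contains $z_{i+1}$. Hence
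\[
|u(z_{i+1})-u(z_i)|\le(1+4\eps)\ell,\qquad u(z_m)\le(1+4\eps)(s+2\ell).
\]
Since $u$ takes no value in $(M,2M)$, all $z_i$ lie in $Q$, so the walls separate $0$ from infinity. If the path ends within $\ell$ of $F_j$, then $u(z_m)\ge t_j$, and thus $s\ge(1-5\eps)t_j$.
\end{proof}

\subsection{Splicing the scales}

Fix $a$ and a small $\eps>0$, and put $M=1/\eps$. An ordered pair $(u,v)$ in $\cS(a)$ \emph{matches at radius $\rho$} if there are $\rho<r<r'<2\rho$ such that:
\begin{enumerate}
\item[(M1)] $c_u(B(r'),t)+c_v(\R^d\setminus B(r),t)\le(a+3\eps)t^{d-1}$ for $\rho\le t\le M^2\rho$.
\item[(M2)] On $\partial B(r)\cup\partial B(r')$, outside a set of cost at most $\eps\rho^{d-1}$, the functions $u\wedge M\rho$ and $v\wedge M\rho$ have approximate limits, and these differ by at most $\eps(r'-r)$.
\end{enumerate}

\begin{lem}\label{lem:match}
For every $v\in\cS(a)$ and $\rho>0$, and every $u\in\cS(a)$ close enough to $v$, both $(u,v)$ and $(v,u)$ match at radius $\rho$.
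\end{lem}
\begin{proof}
Choose a thin closed annulus $A\subset\{\rho<\|x\|<2\rho\}$ with $c_v(A,M^2\rho)\le\eps\rho^{d-1}$. Let $I$ and $O$ be the inner and outer components of its complement. Fix a fine finite grid of times in $[\rho,M^2\rho]$. By Claim~\ref{clm:compact}, if $u$ is close to $v$, then at these times $c_u\ge c_v-\eps\rho^{d-1}$ on each of $I$ and $O$. Therefore
\[
c_u(I\cup A,t)+c_v(A\cup O,t)\le at^{d-1}-c_u(O,t)+c_v(O,t)+c_v(A,t)\le(a+2\eps)t^{d-1},
\]
and the same holds with $I$ and $O$ exchanged. By monotonicity in $t$, (M1) holds in both orders for any two radii $r<r'$ within $A$.

The functions $u\wedge M\rho$ and $v\wedge M\rho$ are close in measure. So by Fubini's theorem in polar coordinates, (M2) holds for some $r$ in the inner third of $A$ and some $r'$ in the outer third.
\end{proof}

\begin{prop}\label{prop:chain}
If $\sigma<a$, then $\cS(a)$ contains a $\delta$-chain for every $\delta>0$. If $\cS(a)$ contains a $\delta$-chain for every $\delta>0$, then $\sigma\le a$.
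\end{prop}
\begin{proof}
If $u$ is successful, then $\Phi^ku$ tends to $\|\cdot\|$ as $k\to-\infty$ and to $\infty$ as $k\to+\infty$. With Lemma~\ref{lem:plan} this gives the first assertion.

For the second, fix an integer $L$ with $2^L\ge M^2$. By Lemma~\ref{lem:match}, each $q\in\cS(a)$ has an open neighborhood $\mathcal U(q)$ such that for all $u$ in it, $(u,q)$ matches at radius $1$ and $(q,u)$ matches at radius $2^L$. By compactness, any two sufficiently close profiles lie in a common $\mathcal U(q)$.

Take a $\delta$-chain with $\delta$ small, pad it with copies of $\infty$, and keep every $2L$th term. By~\eqref{eq:holder}, the resulting sequence $p_0,p_1,\ldots$ has $\Phi^{2L}p_{i-1},p_i\in\mathcal U(q_i)$ for some $q_i$. Rename the sequence
\[
p_0,\ \Phi^{-2L}q_1,\ \Phi^{-2L}p_1,\ \Phi^{-4L}q_2,\ \Phi^{-4L}p_2,\ \ldots
\]
as $\|\cdot\|=v_0,v_1,\ldots,v_m=\infty$. Then $(v_{i-1},v_i)$ matches at radius $\rho_i=2^{(i+1)L}$, with radii $r_i<r_i'$, say.

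Put $r_0=r_0'=0$. For $0\le i<m$, on the shell $A_i=\{r_i\le\|x\|<r_{i+1}'\}$ define
\[
\bar v_i(x)=\Big(v_i(x)+\eps\big(r_i'-\|x\|\big)^++\eps\big(\|x\|-r_{i+1}\big)^+\Big)\wedge M\rho_{i+1},
\]
and let $\bar v_i=\infty$ elsewhere. Let $\bar v=\min_i\bar v_i$. Then $\bar v\ge\|x\|$, with equality near $0$, and $\bar v=\infty$ outside a bounded set. Its truncations are locally SBV, with gradient of norm at most $1+\eps$. The jumps of $\bar v\wedge t$ lie on the spheres of radii $r_i,r_i'$, or are jumps of some $v_i\wedge t\wedge M\rho_{i+1}$ in $A_i$.

There are no jumps for $t<\rho_1$. Let $\rho_i\le t<\rho_{i+1}$, where $\rho_{m+1}=\infty$. Shells and spheres of index above $i$ lie where $\bar v>t$, and contribute nothing. We bound the cost of the others.
\begin{itemize}
\item For $j<i$, the shell $A_{j-1}$ and the spheres of index $j$ contribute at most $C(M\rho_j)^{d-1}$. The sum over all such $j$ is at most $C(\rho_i/M)^{d-1}\le C\eps t^{d-1}$.
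\item If $t\le M^2\rho_i$, the shells $A_{i-1}$ and $A_i$ together contribute at most $(a+3\eps)t^{d-1}$, by (M1). Otherwise they contribute at most $a(M\rho_i)^{d-1}+at^{d-1}\le(1+\eps)at^{d-1}$.
\item If $t>M\rho_i$, the entire spheres of index $i$ cost at most $C\eps t^{d-1}$. If $t\le M\rho_i$, consider a point of the inner sphere that is not exceptional in (M2). The limits of $\bar v\wedge t$ from its two sides are $v_{i-1}\wedge t$ and $v_{i-1}\wedge(v_i+\eps(r_i'-r_i))\wedge t$, and these are equal. The outer sphere is symmetric. So the spheres contribute at most $\eps t^{d-1}$.
\end{itemize}
The total is at most $(a+C\eps)t^{d-1}$, with $C$ independent of $m$ and $\eps$. Hence $\max(\|x\|,\bar v/(1+\eps))$ is a successful profile in $\cS(a+C\eps)$. Apply Lemma~\ref{lem:plan} and let $\eps\to0$.
\end{proof}

\subsection{From strategies to profiles}

Flows allow us to integrate by parts on the graph. Fix a flow $\theta$ with flux $y$, and a smooth probability density $\chi$ supported in $B(1)$. For an integer $k$ exceeding all edge lengths, let $\chi_k(x)=k^{-d}\chi(x/k)$. For $H:V\to\R$ define the vector field
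\[
X_k[H](x)=\sum_e\theta(e)H(e^+)\,(e^+-e^-)\int_0^1\chi_k\big(x-e^--s(e^+-e^-)\big)\,ds .
\]
Its divergence is $\sum_e\theta(e)H(e^+)\big(\chi_k(x-e^-)-\chi_k(x-e^+)\big)$. Since inflow equals outflow, this gives
\begin{equation}\label{eq:div}
\dv X_k[H](x)=\sum_e\theta(e)\big(H(e^+)-H(e^-)\big)\chi_k(x-e^-).
\end{equation}
Only the values of $H$ in $B(x,2k)$ are involved. Consider the covariant functions
\begin{align*}
m_k(x)&=k^{-d}\,\#\big(V\cap B(x,2k)\big), &
\alpha_k(x)&=\big\|X_k[1](x)-y\big\|,\\
\gamma_k(x)&=\sum_e\theta(e)w(e)\chi_k(x-e^-), &
\alpha_k'(x)&=\sup_H\big(|\dv X_k[H](x)|-\|y\|\big)^+,
\end{align*}
where the supremum is over all $H$ that are $1$-Lipschitz for $d_w$.

\begin{claim}\label{clm:errors}
We have $\langle\alpha_k^2\rangle\to0$ and $\langle\alpha_k'\rangle\to0$ as $k\to\infty$.
\end{claim}
\begin{proof}
We have $\alpha_k\le C(1+m_k)$ and $\alpha_k'\le\gamma_k$. By (\emph{ii}), $m_k^2$ and $\gamma_k$ are bounded on $[0,1)^d$ by ergodic averages of integrable variables, so they are uniformly integrable. It is thus enough to prove almost sure convergence at each $x\in[0,1)^d$. For $\alpha_k$ this is the ergodic theorem.

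For $\alpha_k'$, let $H_k$ be $1$-Lipschitz for $d_w$. By~\eqref{eq:div} we may assume that $H_k(\pi(0))=0$. By Claim~\ref{clm:shape} and the Arzel\`a--Ascoli theorem, any subsequence has a further subsequence along which $H_k(v)=kh(v/k)+o(k)$ uniformly in $B(3k)$, where $h$ is $1$-Lipschitz for $\|\cdot\|$. Differentiating the definition of $X_k$ and applying the ergodic theorem, we get
\[
\dv X_k[H_k](x)\to\int h(z)\,y\cdot\nabla\chi(-z)\,dz=y\cdot\nabla(h*\chi)(0).
\]
The limit has absolute value at most $\|y\|$.
\end{proof}

Fix a vertex $o$. The next lemma says that from far away every strategy looks like a profile.

\begin{lem}\label{lem:limit}
Suppose $f^*(t)\le at^{d-1}$ for all large $t$. For each $n$ in an infinite set of positive integers, let $T_n:V\to[0,\infty]$ be the burning times of the fire with source $\{o\}$ under some strategy using $f$ firefighters. Then a subsequence of the functions $\max\big(\|x\|,T_n(\pi(nx))/n\big)$ converges to an element of $\cS(a)$.
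\end{lem}
\begin{proof}
Fix $t>0$, and put $s_n=(T_n/n)\wedge t$ and $u_n(x)=s_n(\pi(nx))$. Since $T_n\ge d_w(o,\cdot)$, we have $u_n\ge\|x\|\wedge t-o(1)$, and $u_n=t$ outside $B(2t)$ for large $n$. By Lemma~\ref{lem:test} and a diagonal argument over $t$, it suffices to prove two things: the value of each test at $u_n$ is at most $at^{d-1}+o(1)$, and $(t-u_n)$ is precompact in $L^2$. We need only tests whose vectors lie in a fixed countable dense set of fluxes. We include in this set a small multiple of each coordinate vector.

Let $P_n$ be the set of vertices protected by time $tn$. Then $\#P_n\le a(tn)^{d-1}$, and
\begin{equation}\label{eq:lip}
|s_n(u)-s_n(v)|\le w(uv)/n\qquad\text{for every edge $uv$ disjoint from $P_n$.}
\end{equation}

\emph{Smoothing.} Fix a flow with flux $y$, a smooth $g:[0,t]\to[0,1]$, and $k$. Let $H_n=g(s_n)$ off $P_n$ and $H_n=1/2$ on $P_n$, and put $Y_n(x)=X_k[H_n](nx)$. By~\eqref{eq:div} and~\eqref{eq:lip}, at every $x$,
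\begin{equation}\label{eq:crude}
\|Y_n(x)\|\le Cm_k(nx),\qquad|\dv Y_n(x)|\le C\gamma_k(nx)+b_n(x),
\end{equation}
where $b_n(x)=\frac n2\sum\theta(e)\chi_k(nx-e^-)$, summed over the edges that meet $P_n$. The edges at a vertex carry a total flow of at most $2$. So for compactly supported continuous $\psi$,
\begin{equation}\label{eq:wall}
\int|\psi|\,b_n\,dx\le n^{1-d}\sum_{v\in P_n}|\psi(v/n)|+o(1).
\end{equation}

Call $x$ \emph{clear} if any two vertices of $B(nx,2k)\cup\{\pi(nx)\}$ are joined by a $d_w$-geodesic that avoids $P_n$ and takes time at most $n^{1/3}$. Let $D(nx)$ be the least integer such that all these pairs are joined by geodesics that lie in $B(nx,D(nx))$ and take time at most $D(nx)$. The function $D$ is finite and covariant, so $\{D>l\}$ has small density for large $l$. For fixed $l$, the points $x$ for which $B(nx,l)$ meets $P_n$ have volume $O(1/n)$. Hence in any bounded set, the volume of the points that are not clear tends to $0$.

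At a clear point, $ns_n$ is $1$-Lipschitz for $d_w$ on $V\cap B(nx,2k)$, and so extends to such a function on $V$. On this set of vertices,
\[
H_n(v)=g(u_n(x))+g'(u_n(x))\big(s_n(v)-u_n(x)\big)+O(n^{-4/3}).
\]
Consequently, at clear points,
\begin{align*}
\|Y_n(x)-g(u_n(x))y\|&\le\alpha_k(nx)+o(1)\,m_k(nx),\\
|\dv Y_n(x)|&\le|g'(u_n(x))|\big(\|y\|+\alpha_k'(nx)\big)+o(1)\,m_k(nx).
\end{align*}
At the other points we use~\eqref{eq:crude} and uniform integrability. Now let $k=k(n)$ tend to infinity slowly enough. Then~\eqref{eq:wall} persists, and Claim~\ref{clm:errors} gives
\begin{equation}\label{eq:key}
Y_n-g(u_n)y\to0\ \text{ in }L^2_{\rm loc},\qquad
\big(|\dv Y_n|-\|y\||g'(u_n)|-b_n\big)^+\to0\ \text{ in }L^1_{\rm loc}.
\end{equation}

\emph{Tests.} Apply~\eqref{eq:key} to each term of~\eqref{eq:test} and integrate by parts. By~\eqref{eq:wall}, the value at $u_n$ is at most
\[
n^{1-d}\sum_{v\in P_n}\sum_j|\psi_j(v/n)|+o(1)\le at^{d-1}+o(1).
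\]

\emph{Compactness.} Let $z_n=1-u_n/t$. Apply~\eqref{eq:key} with $g(s)=1-s/t$ and with $y$ a multiple of the coordinate vector $\mathbf e_i$, and multiply by a cutoff. We get smooth compactly supported fields $Z_{n,i}$ such that $Z_{n,i}-z_n\mathbf e_i\to0$ in $L^2$ and $\dv Z_{n,i}$ is bounded in $L^1$.

For $\delta>0$ let $p=(1-\delta^2\Delta)^{-1}z_n$. Then $\delta^2D^2p$ is bounded in $L^2$. Also $|\nabla p|\le C/\delta$, since $0\le z_n\le1$ and the kernel of $(1-\Delta)^{-1}$ has an integrable gradient. By Plancherel's theorem,
\[
\int\frac{\delta^2|\omega|^2}{1+\delta^2|\omega|^2}\,|\hat z_n(\omega)|^2\,d\omega
=-\delta^2\int z_n\Delta p
=\delta^2\sum_i\int(\dv Z_{n,i})\,\partial_ip+o(1)\le C\delta+o(1).
\]
So the high frequencies of $z_n$ are uniformly small. The $z_n$ are bounded and have a common bounded support, hence they are precompact in $L^2$.
\end{proof}

We can now conclude the proof of Theorem~\ref{thm:LB}. Choose $a$ with $\limsup f^*(t)/t^{d-1}<a<\sigma$. Suppose that for every large $r$ some strategy controls the fire with source $V\cap B(r)$. The same placements control the fire with source $\{o\}$. Let $T^r$ be the burning times of this smaller fire, and put $U^r(x)=\max(\|x\|,T^r(\pi(x)))$.

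Fix $\delta>0$. By Lemma~\ref{lem:limit} there is $k_0$ such that $\Phi^kU^r$ is within $\delta$ of $\cS(a)$ for all $k\ge k_0$ and all $r$. No vertex of $B(r)$ is protected, so $T^r\to d_w(o,\cdot)$ pointwise. Taking $k_0$ and then $r$ large, we thus have $\dist(\Phi^{k_0}U^r,\|\cdot\|)<\delta$. For this $r$, the functions $\Phi^kU^r$ tend to $\infty$, because the fire is controlled. Replacing them by nearby profiles and using~\eqref{eq:holder}, we obtain a $(\delta+C\delta^{1/4})$-chain in $\cS(a)$. Proposition~\ref{prop:chain} gives $\sigma\le a$, a contradiction.\qed

\section{Proof of Theorem~\ref{thm:UB}}\label{sec:UB}

Here $W$ may have empty interior. For $h:V\to\R$ let $h_-(v)$ be the minimum of $h$ over $v$ and its neighbors. The \emph{cut at level $\ell$} is the set $\{v:h_-(v)\le\ell<h(v)\}$. It meets every edge from $\{h\le\ell\}$ to $\{h>\ell\}$. Cheap cuts come from the following form of max-flow min-cut duality.

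\begin{lem}\label{lem:dual}
For every $\nu\in\R^d$ and $\eps>0$ there is a bounded covariant function $\varphi$ on $V$, determined by $G$, such that $h(v)=\nu\cdot v+\varphi(v)$ satisfies $\langle h-h_-\rangle\le\tau(\nu)+\eps$.
\end{lem}
\begin{proof}
Let $\Theta$ be the set of covariant functions $\theta\ge0$ on directed edges, determined by $G$, with inflow at most $1$ at every vertex. The density of edges is finite by (\emph{i}) and (\emph{ii}), so $\Theta$ is a weak* compact convex subset of $L^\infty$ of a finite measure.

The quantity $\langle\theta(e)(h(e^+)-h(e^-))\rangle$ is affine and continuous in each of $\theta$ and $\varphi$. Its maximum over $\Theta$ is $\langle h-h_-\rangle$. By translation invariance, the part involving $\varphi$ equals $\langle\varphi\cdot(\text{inflow}-\text{outflow})\rangle$. So its infimum over $\varphi$ is $\nu\cdot y$ if $\theta$ is a flow with flux $y$, and is $-\infty$ otherwise. The lemma follows from the minimax theorem~\cite{Sio}.
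\end{proof}

Fix a small $\eps>0$ and a plan of rate less than $\sigma+\eps$. By subdividing and discarding duplicates, we may assume that any two simplices meet in a set of dimension at most $d-2$. Choose $t_0\in(0,1)$ below all deadlines, with $B(2t_0)\cap\Gamma=\varnothing$, and choose $L$ with $\Gamma\subset B(L-2)$.

In the first three steps we realize the plan at a large scale $n$. The estimates hold almost surely for all large $n$, and $C$ depends only on the law of the medium.

\paragraph{First step: the corners.}
The relative boundaries and pairwise intersections of the simplices have dimension at most $d-2$. Cover them by finitely many balls $B(z_i,r_i)$, with $z_i\in\Gamma$, $r_i<t_0/3$ and $\sum_ir_i^{d-1}\le\eps t_0^{d-1}$. Let $O$ be the union of these balls.

For each $i$, choose a spherical shell around $nz_i$, with radius between $nr_i$ and $2nr_i$ and with a constant thickness exceeding all edge lengths. By the ergodic theorem and averaging over the radius, we can make it contain at most $C(nr_i)^{d-1}$ vertices. Let $P_0$ be the set of vertices in these shells. Then $\#P_0\le C\eps(t_0n)^{d-1}$, and a path from $B(t_0n)$ that avoids $P_0$ never enters $nO$.

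By compactness there is $0<\eta\le\eps t_0$ such that for every $x\notin O$ the ball $B(x,5\eta)$ meets at most one simplex, and misses its relative boundary.

\paragraph{Second step: the flat walls.}
Let $\Gamma_j$ lie in the hyperplane $\nu_j\cdot x=b_j$, with $\nu_j$ a unit normal. Take $h_j$ from Lemma~\ref{lem:dual} for $\nu_j$, with a very small error, and fix $\delta>0$ much smaller than $\eps\eta$. For a level $\ell_j\in[b_jn,(b_j+\delta)n]$, let $P_j$ consist of those $v$ in the cut of $h_j$ at level $\ell_j$ for which the orthogonal projection of $v/n$ to the hyperplane lies in $\Gamma_j$.

All these sets lie in a prism of height $\delta n+O(1)$ over $n\Gamma_j$. The average of $\#P_j$ over $\ell_j$ is at most $(\delta n)^{-1}$ times the sum of $h_j-(h_j)_-$ over this prism. By the ergodic theorem, for the best level, $n^{1-d}\#P_j$ exceeds $\cost(\Gamma_j)$ by as little as we wish. Hence we can arrange that
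\begin{equation}\label{eq:count}
\sum_{j\ge0:\,t_j\le t}\#P_j\le(\sigma+C\eps)(tn)^{d-1}\qquad(t>0).
\end{equation}
The set $P=\bigcup_{j\ge0}P_j$ is determined by $G$.

\paragraph{Third step: following the fire.}
Consider a path in $G$ that starts in $B(\eta n)$ and avoids $P$. Mark its first vertex $nx_0$. Having marked $nx_k$, mark the next vertex $nx_{k+1}$ with $\|x_{k+1}-x_k\|\ge\eta$. Finally mark the last vertex $nx_m$.

If $B(x_k,4\eta)$ misses $\Gamma$, let $y_k=x_k$. If it meets $\Gamma_j$, choose $y_k\in B(x_k,\eps\eta)$ so that $\nu_j\cdot y_k>b_j$ if $h_j(nx_k)>\ell_j$, and $\nu_j\cdot y_k<b_j$ otherwise. This is possible by the choice of $\delta$.

The polygon $0,y_0,\ldots,y_m$ avoids $\Gamma$. Indeed, suppose $[y_k,y_{k+1}]$ meets $\Gamma_j$. Then both ends were placed using $h_j$, so $h_j$ crosses the level $\ell_j$ between the two marked vertices. Thus the path contains a vertex $v$ of the cut with $v/n\in B(x_k,2\eta)$. The projection of $v/n$ lies in $B(x_k,3\eta)$, and therefore in $\Gamma_j$. So $v\in P_j$, a contradiction.

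It follows that the path stays in $B(Ln)$. By Claim~\ref{clm:shape}, its passage time is at least $((1-C\eps)s-C\eta)n$, where $s$ is the length of the polygon. If the last vertex has a neighbor in $P_j$, $j\ge1$, then one more segment, of length at most $\eta$, takes the polygon to $\Gamma_j$ without meeting $\Gamma$ earlier. In that case $s\ge t_j-\eta$. Since $P_0$ lies outside $B(t_0n)$, we conclude for all $j\ge0$:
\begin{itemize}
\item[$(\ast)$] Paths from $B(\eta n)$ that avoid $P$ stay in $B(Ln)$. A path from $B(\eta n)$ whose first vertex in $P$ belongs to $P_j$ needs time at least $(1-C\eps)t_jn$ to reach it.
\end{itemize}

\paragraph{Fourth step: the list.}
Carry out this construction for a sequence $\eps_k\to0$. Choose deterministic scales $n_k$ so large that $\eta n_k\ge k$ and that, with probability at least $1-2^{-k}$, the following hold at stage $k$: statements~\eqref{eq:count} and $(\ast)$ are true, and all earlier stages together use at most $\eps_k(t_0n_k)^{d-1}$ vertices. By the Borel--Cantelli lemma, almost surely they hold for all large $k$. List the vertices stage by stage, and within a stage in the order of their deadlines.

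Let $\liminf f^*(t)/t^{d-1}>\sigma$, and fix a finite source. For large $k$ the source lies in $B(\eta n_k)$, and a vertex of $P_j$ at stage $k$ has position at most
\[
(\sigma+C\eps_k)(t_jn_k)^{d-1}\le f^*\big(\lfloor(1-C\eps_k)t_jn_k\rfloor\big)
\]
in the list. So it is protected unless it burns before time $(1-C\eps_k)t_jn_k$. By $(\ast)$, no route of the fire can contain a first vertex of $P$, and the fire stays in $B(Ln_k)$.\qed

\section{Proof of Theorem~\ref{thm:comp}}\label{sec:comp}

A periodic graph is given by its finite quotient, with directed edges labeled by vectors in $\Z^d$. The flux of a nonnegative circulation $\theta$ on the quotient is the sum of the labels weighted by $\theta$. The body $W$ consists of the fluxes of circulations with inflow at most $1$ at each vertex. The body $K$ consists of the fluxes of circulations with $\sum_e\theta(e)\le1$, because a long walk splits into cycles, and cycles can be joined into a walk, with bounded loss (see~\cite{Fri}). So $K\subset W$ are explicit rational polytopes, and it suffices to prove the second assertion.

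For each rational $a>0$ we describe two procedures. The first halts exactly when $\sigma<a$. The second halts if $\sigma>a$, and never halts if $\sigma<a$. Running them in parallel for all $a$ gives upper and lower bounds that converge to $\sigma$.

\paragraph{Upper bounds.}
By Lemma~\ref{lem:plan}, $\sigma<a$ if and only if some rational plan has rate below $a$. We search for one. The rate of a candidate is an explicit rational number, so we only need to decide whether a candidate is a plan.

Take a hyperplane arrangement in which every $\Gamma_j$ is a union of relatively open cells. If two vertices of a polygonal path lie in the same cell outside $\Gamma$, the part between them can be replaced by a segment. So only paths with an explicitly bounded number of vertices matter. The two conditions on a plan are then first-order statements about real numbers, which are decidable by Tarski's theorem.

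\paragraph{Lower bounds.}
Since $e^{-u}=\int_0^\infty e^{-t}(t-u\wedge t)\,dt$, the total variation of $e^{-u}$ is explicitly bounded on $\cS(a)$. Average $e^{-u}$ over the cubes of side $1/N$, round down to multiples of $N^{-2}$, and take the minimum with $e^{-\|x\|}$. This changes it by $O(1/N)$ in $L^1$ and keeps the variation bounded. By listing all such truncated step functions that obey the variation bound, we get finite sets $\cX_n\subset\cX$ such that every element of $\cS(a)$ is within $1/n$ of $\cX_n$, and $\bigcup_n\cX_n$ is precompact.

Enumerate the pairs consisting of a rational time $t$ and a test with rational $y_j$, rational polynomials $g_j$ and rational piecewise affine $\psi_j$. For the $i$th pair, let $I_i(u)$ be the value at $u\wedge t$ minus $at^{d-1}$. By Lemma~\ref{lem:test} and density,
\[
\cS(a)=\{u\in\cX:I_i(u)\le0\text{ for all }i\}.
\]
Each $I_i$ has a computable Lipschitz constant $L_i\ge1$, and can be evaluated on $\cX_n$ to any precision. So we can compute a set $\cS_n\subset\cX_n$ that contains every $p$ with $\max_{i\le n}I_i(p)/L_i\le1/n$, and no $p$ for which this maximum exceeds $2/n$. Add $\|\cdot\|$ and $\infty$ to it. Every element of $\cS(a)$ is within $1/n$ of $\cS_n$. Conversely, precompactness gives
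\begin{equation}\label{eq:haus}
\max_{p\in\cS_n}\dist(p,\cS(a))\to0 .
\end{equation}

Run through all rational $\delta>0$ and all $n$ with $1/n+Cn^{-1/4}<\delta/2$, where $C$ is the explicit constant in~\eqref{eq:holder}. Compute a directed graph on $\cS_n$ that has an arc $p\to q$ whenever $\dist(\Phi p,q)<\delta$, and only when $\dist(\Phi p,q)<2\delta$. Halt if it has no path from $\|\cdot\|$ to $\infty$.

If $\sigma<a$, Proposition~\ref{prop:chain} provides a $(\delta/2)$-chain in $\cS(a)$. This gives a path, so we never halt. If $\sigma>a$, the same proposition provides a $\delta$ for which $\cS(a)$ has no $3\delta$-chain. By~\eqref{eq:haus} and~\eqref{eq:holder} there is then no path for large $n$, and we halt.\qed

\section{Proof of Corollaries~\ref{cor:cayley} and~\ref{cor:round}}\label{sec:cor}

The function $\sigma$ is nondecreasing in both arguments. A simplex with edge vectors $a_1,\ldots,a_{d-1}$ has cost $\max_{y\in W}|\det(y,a_1,\ldots,a_{d-1})|/(d-1)!$. Hence, for $s,\kappa>0$ and an invertible linear map $A$,
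\begin{equation}\label{eq:scale}
\sigma(sK,\kappa W)=s^{d-1}\kappa\,\sigma(K,W),\qquad\sigma(AK,AW)=|\det A|\,\sigma(K,W).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:cayley}]
The quotient has one vertex, so $K=W=P$, and the invariance follows from~\eqref{eq:scale}. For the square grid $P$ has area $2$, and the threshold is $3/2$ by~\cite{FH}. All parallelograms centered at the origin are linearly equivalent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:round}]
All distances in this proof are Euclidean. A large dilate of a plan of rate $a$ can be built in time against a fire from the unit disc, at any speed above $a$. Conversely, suppose a strategy of speed $a$ blocks this fire, and let $T$ be the arrival time. By~\cite[Theorem 1]{DLR} (see also~\cite[Section 2]{BT}), $T\wedge t$ is locally SBV, with gradient at most $1$ and jump set of length at most $at$. So $T+(|x|\wedge1)$ is a successful profile in $\cS(a)$, and $\beta_2\le a$ by Lemma~\ref{lem:plan}. Thus $\beta_2$ is the critical speed.

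Computability of $\beta_d$ and part (a) follow from monotonicity and~\eqref{eq:scale}, by squeezing polytopes between nearby balls.

For (b), finite components are irrelevant to the threshold. Averaging a flow over the translations in $[0,1)^2$ makes it commute with all translations, and preserves its flux. It can then be rotated. So $W$, like $K$, is a disc. Let $s\le1$ and $\kappa\le\lambda$ be the radii of $K$ and $W$. The threshold is $\beta_2s\kappa$, and it remains to show that $s\to1$ and $\kappa/\lambda\to1$.

Tile the plane by square cells of side $\eps$, where $1/\eps$ is a large integer. Call a cell \emph{poor} if it has fewer than $(1-\eps)\lambda\eps^2$ points. Cells are poor independently, with probability tending to $0$ as $\lambda\to\infty$. So for large $\lambda$, the Peierls argument shows that almost surely, for all large $m$:
\begin{itemize}
\item[$(\dagger)$] Every connected union of $m$ closed cells within distance $m^2$ of the origin contains at most $\eps m$ poor cells.
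\end{itemize}
Let $n$ be large and $Q=[-n,2n]\times[0,n]$. A finite component is surrounded by a circuit of empty cells, so by $(\dagger)$ those that meet $Q$ have diameter at most $n/4$.

Apply $(\dagger)$ to the row of cells along $[0,n]\times\{0\}$, together with the clusters of poor cells that meet it. These clusters have at most $2n$ cells. Going around them, we find a path of at most $(1+16\eps)n/\eps$ cells, none poor and consecutive ones sharing a side, whose ends are at least $n-1$ apart. Picking a point in every $(1/\eps-3)$th cell gives a path in the infinite component with at most $(1+C\eps)n$ edges. By Claim~\ref{clm:shape}, $s\ge1-C\eps$.

Next take $h$ from Lemma~\ref{lem:dual} for $\nu=(1,0)$. As in Section~\ref{sec:UB}, for some level $\ell\in[0,n]$ the cut has at most $(\kappa+2\eps)n$ vertices in $Q$. Let $A$ consist of the part $\{x_1\le-n/2\}$ of $Q$, together with those Poisson points of $Q$ that either have $h\le\ell$ or lie in a finite component meeting $\{x_1\le0\}$. Every Poisson point of $Q$ whose distance from $A$ is in $(0,1)$ belongs to the cut.

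The set $A$ contains the left side of $Q$ and is far from the right side. Hence some connected subset of $Q$, all of whose points are at distance exactly $1/2$ from $A$, joins the top to the bottom. The cells of $Q$ within distance $1/2-2\eps$ of this subset form a connected set of area at least $(1-4\eps)n$, and all their Poisson points are in the cut. By $(\dagger)$,
\[
(\kappa+2\eps)n\ge(1-\eps)^2(1-4\eps)\lambda n .
\]
As $\eps$ is arbitrary, this completes the proof.
\end{proof}

\end{document}
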